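\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MaxSE}{\operatorname{MaxSE}}
\newcommand{\MeanSE}{\operatorname{MeanSE}}

\title{A Short Proof of Improved Error Bounds for Pure Differentially Private Continual Counting via Window Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arkhipov and Kalinin showed that $n$ prefix sums can be released under pure $\epsilon$-differential privacy with maximum squared error $(0.0778+o(1))\,\epsilon^{-2}\log_2^3 n$, and, by a second mechanism, with mean squared error $(0.0710+o(1))\,\epsilon^{-2}\log_2^3 n$. Their proof depends on two numerically optimized $1024\times1024$ matrices that are certified by computer. We give a short proof that can be checked by hand. It uses one explicit matrix factorization, which attains the constant $9/128<0.0704$ for both errors. The factorization writes each prefix sum as an average of nearby prefix sums plus a local correction, and handles the averages recursively. The only calculation is a sum of consecutive squares.
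\end{abstract}

\section{Introduction}

A private continual counter reads a stream of bits and, after each bit, publishes an estimate of the number of ones so far. The whole sequence of estimates must be differentially private~\cite{DMNS}. The binary tree mechanism~\cite{DNPR,CSS} does this under pure $\epsilon$-differential privacy with squared error $O(\epsilon^{-2}\log^3 n)$ on streams of length $n$. This order is now known to be optimal for fixed $\epsilon\le1$~\cite{HL}, so what remains to be understood is the leading constant.

The best constants we know of are due to Arkhipov and Kalinin~\cite{AK}, who replaced trees by more general matrix factorizations. Their argument has three parts. They find base factorizations by gradient methods and certify them in exact arithmetic. They lift these to large dimensions by a weighted product operation. Finally, for the mean error, they control the effect of truncating the result to length $n$. In this note we prove their theorem, with slightly smaller constants, by a direct construction that starts from the $1\times1$ matrix $(1)$.

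\subsection{Problem Statement}

Let $T_n$ be the $n\times n$ matrix with entries $(T_n)_{tj}=\mathbf 1\{j\le t\}$, so that $T_nx$ lists the prefix sums of a stream $x\in\{0,1\}^n$. A continual counting mechanism $\mathcal M$ outputs an estimate $\mathcal M(x)_t$ of $(T_nx)_t$ after reading $x_1,\dots,x_t$. Its maximum and mean squared errors are
\begin{align*}
\MaxSE(\mathcal M,n)&=\max_x\,\max_{t\in[n]}\ \E\big[(\mathcal M(x)_t-(T_nx)_t)^2\big],\\
\MeanSE(\mathcal M,n)&=\max_x\,\frac1n\sum_{t\in[n]}\E\big[(\mathcal M(x)_t-(T_nx)_t)^2\big].
\end{align*}
We want an $\epsilon$-differentially private mechanism for which both are small. Since $\MeanSE\le\MaxSE$, it suffices to bound $\MaxSE$.

\subsection{Our contribution}

\begin{theorem}[Main upper bound]\label{thm:main}
For every stream length $n$ and every $\epsilon>0$, there is an $\epsilon$-differentially private continual counting mechanism $\mathcal M$, given by an explicit factorization of $T_n$, such that
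\[
\MeanSE(\mathcal M,n)\le\MaxSE(\mathcal M,n)\le\frac{9}{128}\cdot\frac{\log_2^3 n}{\epsilon^2}\,(1+o(1)).
\]
The $o(1)$ term depends only on $n$.
\end{theorem}

As $9/128=0.0703125$, this implies both bounds of the main theorem of Arkhipov and Kalinin~\cite[Theorem~1.1]{AK}; see Table~\ref{tab:constants}.

\begin{table}[ht]
\centering
\caption{Coefficients of $\epsilon^{-2}\log_2^3 n$. The entries for earlier work are taken from~\cite{AK}.}
\label{tab:constants}
\medskip
\begin{tabular}{lcc}
\toprule
Method & MaxSE & MeanSE\\
\midrule
Binary tree~\cite{DNPR,CSS} & $2$ & $1$\\
$k$-ary tree with subtraction~\cite{APST} & $0.2343$ & $0.1236$\\
Averaged $k$-ary tree with subtraction (see~\cite{AK}) & $0.1171$ & $0.1171$\\
Two numerically optimized factorizations~\cite{AK} & $0.0778$ & $0.0710$\\
Window averages (Theorem~\ref{thm:main}) & $0.0704$ & $0.0704$\\
\bottomrule
\end{tabular}
\end{table}

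The proof, in Section~\ref{sec:upper}, rests on two observations. First, the averages of the prefix sums over blocks of $16$ times are themselves the prefix sums of a stream that is $16$ times shorter and no more sensitive. Each original prefix sum is close to one block average or to the mean of two adjacent ones, and this gives a recursion with small mean error. Second, any $n$ rows of a larger prefix-sum matrix, together with the same $n$ columns, form a copy of $T_n$. Keeping the most accurate rows therefore turns a bound on the mean error into a bound on the maximum error, and deals with arbitrary $n$ at the same time.

Section~\ref{sec:memory}, which is not needed for Theorem~\ref{thm:main}, gives a variant with the same guarantee that runs in $O(\log n)$ space and $O(n)$ total time.

\subsection{Related Work}

\paragraph{Upper bounds.}
The constant of the binary tree mechanism has been reduced by combining several estimates of the same count~\cite{HRMS,Honaker}, by using wider trees~\cite{QYL}, and by subtracting nodes as well as adding them~\cite{APST}. Our block length $16$ is the branching factor recommended by Qardaji, Yang, and Li~\cite{QYL}. Xiao, Wang, and Gehrke~\cite{XWG} gave a related multiscale mechanism based on Haar wavelets. All of these fit the matrix mechanism framework of Li, Miklau, Hay, McGregor, and Rastogi~\cite{LMHMR}.

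The closest work is~\cite{AK}. We share its plan of building large factorizations recursively by stacking, which appears earlier in the work of Dvijotham, McMahan, Pillutla, Steinke, and Thakurta~\cite{DMPST}, but we use none of its lemmas. Our row selection adapts an idea of Andersson and Pagh~\cite{AP}, whose smooth binary mechanism places the stream on a well-chosen subset of the leaves of a larger tree.

\paragraph{Lower bounds.}
Arkhipov and Kalinin also proved an $\Omega(\epsilon^{-2}\log^3 n)$ lower bound for factorizations with $0/1$ entries. Bhowmik and Hasan~\cite{BH} obtained this order for all real factorizations. Harrison and Leeman~\cite{HL} proved that, for $\epsilon\le1$ and $n\epsilon$ large, every $\epsilon$-differentially private mechanism has $\MeanSE=\Omega(\epsilon^{-2}\log^3(n\epsilon))$. We consider only upper bounds, and do not claim that $9/128$ is optimal.

\subsection{Preliminaries}

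\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, $I_n$ for the identity matrix, and $A_{t,:}$ for row $t$ of $A$. The norm $\|A\|_{2\to\infty}$ is the largest $\ell_2$ norm of a row, $\|A\|_{1\to1}$ is the largest $\ell_1$ norm of a column, and $\|A\|_F^2=\sum_t\|A_{t,:}\|_2^2$. Being the $\ell_1$ operator norm, $\|\cdot\|_{1\to1}$ is submultiplicative.

\paragraph{Differential privacy.}
A mechanism $\mathcal M$ is $\epsilon$-differentially private if $\Pr[\mathcal M(x)\in S]\le e^\epsilon\Pr[\mathcal M(x')\in S]$ for all measurable $S$ and all streams $x,x'$ that differ in one bit. Given $LR=T_n$, let $z$ have independent Laplace coordinates of scale $\Delta/\epsilon$, where $\Delta=\|R\|_{1\to1}$, and set
\[
\mathcal M_{L,R}(x)=L(Rx+z)=T_nx+Lz .
\]
Changing one bit moves $Rx$ by at most $\Delta$ in $\ell_1$, and so changes the density of $Rx+z$ by a factor of at most $e^\epsilon$. Hence $\mathcal M_{L,R}$ is $\epsilon$-differentially private~\cite{DMNS,LMHMR}. It runs online because $Lz$ does not depend on $x$. Each coordinate of $z$ has mean zero and variance $2\Delta^2/\epsilon^2$, so
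\begin{equation}\label{eq:error}
\MaxSE(\mathcal M_{L,R},n)=\frac{2}{\epsilon^2}\,\|L\|_{2\to\infty}^2\,\|R\|_{1\to1}^2 .
\end{equation}

\section{Upper bound construction}\label{sec:upper}

The recursion is driven by the following pair of inequalities.

\begin{theorem}\label{thm:step}
From any factorization $AB=T_m$ one can construct a factorization $LR=T_{16m}$ with
\[
\|R\|_{1\to1}\le\|B\|_{1\to1}+1,\qquad \|L\|_F^2\le16\|A\|_F^2+36m+40 .
\]
\end{theorem}

To prove it, we compare each prefix sum with an average of prefix sums over a window that is nearly centered at it.

\begin{definition}\label{def:windows}
Split $[16m]$ into $m$ consecutive \emph{blocks} of length $16$. The \emph{window} $V_t$ of a time $t\in[16m]$ is the union of the one or two blocks that meet $[t-4,t+4]$. Define $P\in\R^{m\times16m}$, $U\in\R^{16m\times m}$ and $W\in\R^{16m\times16m}$ by
\[
P_{bt}=\frac{\mathbf 1\{t\in\text{block }b\}}{16},\qquad
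U_{tb}=\frac{16\cdot\mathbf 1\{\text{block }b\subseteq V_t\}}{|V_t|},\qquad
W=T_{16m}-UPT_{16m}.
\]
\end{definition}

Thus $Ps$ lists the block averages of a vector $s$, and $(UPs)_t$ is the average of $s$ over $V_t$. Each block, and each union of two adjacent blocks, is the window of the eight times nearest to its midpoint. This accounts for all times except the first four and the last four, whose windows are the first and the last block, respectively.

\begin{lemma}\label{lem:three}
The matrices of Definition~\ref{def:windows} have the following properties.
\begin{enumerate}
\item[(a)] $PT_{16m}=T_mD$ for a matrix $D$ with $\|D\|_{1\to1}\le1$.
\item[(b)] $\|UA\|_F^2\le16\|A\|_F^2$ for every matrix $A$ with $m$ rows.
\item[(c)] $\|W\|_F^2\le36m+40$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Column $j$ of $T_{16m}$ steps from $0$ to $1$ at time $j$. If $j$ lies in block $b$, its block averages are $(0,\dots,0,\theta,1,\dots,1)^\top$, with some $\theta\in[0,1]$ in position $b$. This vector equals $T_m(\theta e_b+(1-\theta)e_{b+1})$, where $e_1,\dots,e_m$ is the standard basis and $e_{m+1}=0$. Take $\theta e_b+(1-\theta)e_{b+1}$ as column $j$ of $D$.

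(b) The rows of $U$ are nonnegative and sum to $1$. Every column sums to $16$: it has eight ones at the middle times of its block, and on each side either eight entries $1/2$ or, at an end of the stream, four more ones. By convexity,
\[
\|UA\|_F^2=\sum_t\Big\|\sum_bU_{tb}A_{b,:}\Big\|_2^2\le\sum_{t,b}U_{tb}\|A_{b,:}\|_2^2=16\|A\|_F^2 .
\]

(c) Fix $t$. Let $w=|V_t|$, and let $\sigma$ be the signed offset of $t$ from the midpoint of $V_t$. Then $V_t$ has $p=\frac{w-1}2+\sigma$ elements before $t$ and $q=\frac{w-1}2-\sigma$ elements after $t$. Since
\[
W_{tj}=\mathbf 1\{j\le t\}-\frac{|\{u\in V_t:u\ge j\}|}{w},
\]
the nonzero entries of row $t$ are $\frac1w,\dots,\frac pw,-\frac qw,\dots,-\frac1w$. Using $1^2+\dots+p^2\le\frac13(p+\frac12)^3$, and likewise for $q$, we get
\begin{equation}\label{eq:row}
\|W_{t,:}\|_2^2\le\frac{(w/2+\sigma)^3+(w/2-\sigma)^3}{3w^2}=\frac w{12}+\frac{\sigma^2}w .
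\end{equation}
There are $m$ windows of length $16$ and $m-1$ of length $32$. The eight times nearest to the midpoint of a window have offsets $\pm\frac12,\pm\frac32,\pm\frac52,\pm\frac72$, whose squares sum to $42$. The eight remaining times have $w=16$ and $|\sigma|\le\frac{15}2$, so each contributes less than $5$. Summing~\eqref{eq:row} gives
\[
\|W\|_F^2\le m\Big(\frac{8\cdot16}{12}+\frac{42}{16}+\frac{8\cdot32}{12}+\frac{42}{32}\Big)+40
=\Big(32+\frac{63}{16}\Big)m+40\le36m+40.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
By part (a) of the lemma, $T_{16m}=W+UT_mD=W+(UA)(BD)$. Hence $T_{16m}=LR$ for
\begin{equation}\label{eq:lift}
L=\begin{pmatrix}W&UA\end{pmatrix},\qquad R=\begin{pmatrix}I_{16m}\\BD\end{pmatrix}.
\end{equation}
Part (a) bounds $\|R\|_{1\to1}$, and parts (b) and (c) bound $\|L\|_F^2=\|W\|_F^2+\|UA\|_F^2$.
\end{proof}

We now iterate this step and keep the best rows.

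\begin{construction}\label{con:main}
Given $n\ge2$, let $N=16^h$ be the smallest power of $16$ with $N\ge n\log_2n$. Starting from $L_0=R_0=(1)$, apply~\eqref{eq:lift} $h$ times to obtain factorizations $L_\ell R_\ell=T_{16^\ell}$ for $\ell\le h$. Let $t_1<\dots<t_n$ index the $n$ rows of $L_h$ of smallest $\ell_2$ norm, breaking ties by index. Let $L$ consist of these rows of $L_h$, and let $R$ consist of columns $t_1,\dots,t_n$ of $R_h$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $(LR)_{ij}=\mathbf 1\{t_j\le t_i\}=\mathbf 1\{j\le i\}$, so $LR=T_n$. By Theorem~\ref{thm:step}, step $\ell$ increases $\|R_\ell\|_{1\to1}$ by at most $1$, and increases $16^{-\ell}\|L_\ell\|_F^2$ by at most $\frac94+40\cdot16^{-\ell}$. Both quantities start at $1$, and $1+\frac{40}{15}<4$. Therefore
\begin{equation}\label{eq:iterated}
\|R\|_{1\to1}\le\|R_h\|_{1\to1}\le h+1,\qquad\|L_h\|_F^2\le N\Big(\frac94h+4\Big).
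\end{equation}
The longest row that we kept and the $N-n$ rows that we discarded all have norm at least $\|L\|_{2\to\infty}$. Hence $(N-n+1)\|L\|_{2\to\infty}^2\le\|L_h\|_F^2$, and~\eqref{eq:error} gives
\begin{equation}\label{eq:final}
\MaxSE(\mathcal M_{L,R},n)\le\frac2{\epsilon^2}\,(h+1)^2\Big(\frac94h+4\Big)\frac N{N-n+1}.
\end{equation}
Finally, $n/N\to0$ and $h=(\frac14+o(1))\log_2n$. So the right-hand side is $\epsilon^{-2}\log_2^3n$ times $2\cdot\frac94\cdot\frac1{64}+o(1)=\frac9{128}+o(1)$.
\end{proof}

\paragraph{Remark on the construction.}
Splitting a signal into interpolated coarse averages and a residual is the idea of the Laplacian pyramid of Burt and Adelson~\cite{BA}; here the signal is the sequence of prefix sums. The overlap of the windows is what brings the constant below those of~\cite{AK}. If every time used only its own block, the cost per level from~\eqref{eq:row} would be about $8/3$ instead of $9/4$, and the final constant about $1/12$.

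\section{Memory efficient noise correlation}\label{sec:memory}

Construction~\ref{con:main} ranks the rows of $L_h$. The standard device of a random shift avoids this. We count arithmetic operations and random samples at unit cost.

\begin{theorem}
For every $n\ge2$, there is an $\epsilon$-differentially private continual counting mechanism whose $\MaxSE$ is at most the right-hand side of~\eqref{eq:final}, and which stores $O(\log n)$ numbers and takes $O(n)$ total time.
\end{theorem}

\begin{proof}
Draw $a$ uniformly from $\{0,\dots,N-n\}$. In Construction~\ref{con:main}, use the indices $t_i=a+i$, and use Laplace noise of scale $(h+1)/\epsilon$. By~\eqref{eq:iterated}, the mechanism is $\epsilon$-differentially private for each fixed $a$, and hence also for random $a$. For each $i$, the expected squared norm of row $a+i$ of $L_h$ is at most $\|L_h\|_F^2/(N-n+1)$. This gives the error bound.

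It remains to generate entries $a+1,\dots,a+n$ of the noise $L_hz$ in order. Split $z$ into pieces $z^{(\ell)}\in\R^{16^\ell}$ for $0\le\ell\le h$, and let $W_\ell,U_\ell$ be the matrices used in step $\ell$. By~\eqref{eq:lift}, the noise is $\nu^{(h)}$, where
\[
\nu^{(0)}=z^{(0)},\qquad\nu^{(\ell)}=W_\ell z^{(\ell)}+U_\ell\,\nu^{(\ell-1)} .
\]
Entry $t$ of $\nu^{(\ell)}$ depends only on the at most $32$ entries of $z^{(\ell)}$ indexed by $V_t$, and on the at most two entries of $\nu^{(\ell-1)}$ indexed by the blocks in $V_t$. Both endpoints of $V_t$ are nondecreasing in $t$. We can thus generate each entry when it is first needed and discard it once the window has passed, storing $O(1)$ numbers per level. A run of $r$ consecutive entries of $\nu^{(\ell)}$ costs $O(r)$ operations at level $\ell$ and requires at most $r/16+3$ consecutive entries of $\nu^{(\ell-1)}$. The total time is therefore $O(n+h)=O(n)$.
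\end{proof}

\end{document}
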